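\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\STS}{\mathrm{STS}}

\title{Monochromatic sails in Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sail consists of three triples through a common vertex and a fourth triple crossing all of them.
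Granath, Gy\'arf\'as, Hardee, Watson and Wu asked whether every $t$-colouring of the blocks of a large Steiner
triple system contains a monochromatic sail. This is the only configuration with at most four blocks whose Ramsey
property they left undecided. We settle the problem for two colours: every $2$-coloured Steiner triple system on
$n\geq 79$ vertices contains a monochromatic sail, and in fact $\Omega(n^3)$ of them. We also show that more colours
behave differently. With four colours the number of monochromatic sails can be $o(n^3)$, and with
$O(\log\log\log n)$ colours it can be zero.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every $2$-colouring of the edges of a large complete graph contains a monochromatic triangle, and by a theorem of
Goodman~\cite{Gd} about a quarter of all triangles, at least, are monochromatic. It is natural to ask how much of
Ramsey theory survives when complete graphs are replaced by Steiner triple systems. These are complete in the same
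sense, but there are many of them on a given number of vertices, and they need not have any symmetry or any
non-trivial subsystems.

Let us fix some terminology. A $3$-uniform hypergraph ($3$-graph for short) is \emph{linear} if any two of its
edges, which we call \emph{blocks}, share at most one vertex. It is a \emph{Steiner triple system} if moreover each
pair of vertices lies in some block. Such a system on $n$ vertices, denoted $\STS(n)$, exists precisely when
$n\equiv 1,3 \pmod 6$, and these $n$ are called \emph{admissible}. A \emph{configuration} is a fixed linear
$3$-graph without isolated vertices. Following Granath, Gy\'arf\'as, Hardee, Watson and Wu~\cite{GGHWW}, we say that
a configuration $\F$ is \emph{$t$-Ramsey} if for all large admissible $n$, every $t$-colouring of the blocks of
every $\STS(n)$ contains a monochromatic copy of $\F$. The $1$-Ramsey configurations are called \emph{unavoidable}.

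It was shown in~\cite{GGHWW} that every unavoidable configuration with at most four blocks is $t$-Ramsey for all
$t$, with one possible exception. The exception is the \emph{sail}, which has seven vertices and the blocks
$$
\{v,x,x'\},\quad \{v,y,y'\},\quad \{v,z,z'\},\quad \{x,y,z\}\;.
$$

\begin{problem}[Granath, Gy\'arf\'as, Hardee, Watson, Wu]\label{p:sail}
Given $t\geq 2$, decide whether the sail is $t$-Ramsey.
\end{problem}

Gy\'arf\'as and S\'ark\"ozy~\cite{GS} went on to prove that every unavoidable configuration with at most five
blocks which does not contain a sail is $t$-Ramsey for all $t$. Their paper left two main problems open, the Tur\'an
number of the so-called wicket and Problem~\ref{p:sail}. S\'ark\"ozy~\cite{Sa} made partial progress on both, and
Solymosi~\cite{So} subsequently solved the first. As far as we know, Problem~\ref{p:sail} has not been decided for
any $t\geq 2$.

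The sail has four blocks on seven vertices, so it is one of the configurations in the $(7,4)$-problem of Brown,
Erd\H{o}s and S\'os~\cite{BES}. The density theorems known for that problem, such as those in~\cite{GiSo,SaT}, do not
specify which configuration is found, and in fact no density theorem can answer Problem~\ref{p:sail}. Indeed, a Latin square
gives a $3$-partite, and therefore sail-free, linear $3$-graph with $n^2/9$ blocks, which is optimal by a result of
F\"uredi and Gy\'arf\'as~\cite{FG}. This is two thirds of the size of an $\STS(n)$, so already for $t=2$ it is not
enough to look at the more popular colour.

Our main result solves Problem~\ref{p:sail} for two colours, in a quantitative form.

\begin{theorem}\label{thm:two}
Every $2$-colouring of the blocks of an $\STS(n)$ contains at least $n(n-1)(n-76)/288$ monochromatic sails. In
particular, the sail is $2$-Ramsey.
\end{theorem}

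An $\STS(n)$ contains exactly $n(n-1)(n-3)/6$ sails, so at least a $(1/48-o(1))$-fraction of them are
monochromatic. The theorem produces a monochromatic sail for every admissible $n\geq 79$, while for $n=15$ there
need not be one (see Remark~\ref{rem:15}). Together with~\cite{GS} it completes the two-colour picture for small
configurations.

\begin{corollary}\label{cor:five}
A configuration with at most five blocks is $2$-Ramsey if and only if it is unavoidable.
\end{corollary}

In complete graphs and hypergraphs, a positive proportion of the copies of a fixed subgraph are monochromatic for any
fixed number of colours. One might expect Theorem~\ref{thm:two} to extend in the same way. It does not.

\begin{theorem}\label{thm:four}
For every $\eps>0$ and every large enough admissible $n$ there is a $4$-coloured $\STS(n)$ with at most $\eps n^3$
monochromatic sails.
\end{theorem}

Finally, we ask how many colours are needed to avoid monochromatic sails altogether. Colouring each line of the
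affine space $\mathbb F_3^d$ by the first coordinate on which it is not constant uses $\log_3 n$ colours. Far fewer
are enough.

\begin{theorem}\label{thm:many}
For every large enough admissible $n$ there is an $\STS(n)$ whose blocks can be coloured with $O(\log\log\log n)$
colours so that no sail is monochromatic.
\end{theorem}

Problem~\ref{p:sail} remains open for $t\geq 3$, but the last two theorems restrict what a positive solution can look
like. For $t\geq 4$ it cannot find a positive proportion of all sails. Moreover, the number of vertices it requires
must be at least triply exponential in $t$, whereas the ordinary $t$-colour Ramsey number of any fixed $3$-graph is
at most $\exp\exp(O(t\log t))$ by a theorem of Erd\H{o}s and Rado~\cite{ER}. The only number of colours for which we
do not know whether $\Omega(n^3)$ monochromatic sails are forced is three.

\subsection{Proof and paper overview}

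The proof of Theorem~\ref{thm:two} is based on the \emph{bowtie graph}, an auxiliary graph on the pairs of
intersecting blocks. It was introduced by Shapira and Tyomkyn~\cite{ST} for a Ramsey variant of the
Brown--Erd\H{o}s--S\'os conjecture in uniformity at least $4$, and was further used in~\cite{KL,SaT}. Shapira and
Tyomkyn observed that Goodman's argument controls its average degree. For triple systems their computation gives
average degree at least $4-o(1)$ in one of the two colours. On the other hand, the bowtie graph of a sail-free
system has maximum degree at most $4$. So the sail lies exactly at the limit of this estimate.

We get past the limit in two steps. In Section~\ref{sec:prelim} we turn the estimate into an identity. It shows
that if monochromatic sails are rare, then a vertex almost always sends to a block an \emph{even} number of pairs of
the colour of that block. The second step is to note that a red block and a disjoint blue block are joined by nine
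pairs, which forces an odd count somewhere between them.

In Section~\ref{sec:mainproof} we prove Theorem~\ref{thm:two}, Corollary~\ref{cor:five} and Theorem~\ref{thm:four},
and we reduce Theorem~\ref{thm:many} to Lemma~\ref{lem:cover}, a statement about partitioning a complete graph into
matchings. That lemma is proved in Section~\ref{sec:cover}. Its proof borrows the use of nearly orthogonal vectors
from the construction of Ruzsa--Szemer\'edi graphs by Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and
Samorodnitsky~\cite{FLNRRS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[q]=\{1,\dots,q\}$, and $a\pm b$ stands for a number between $a-b$ and $a+b$. Logarithms are natural unless
a base is shown. A pair of vertices of a linear $3$-graph $\G$ is \emph{covered} if it lies in a block, and the
covered pairs form the \emph{underlying graph} of $\G$. When the blocks are coloured, each covered pair inherits the
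colour of its block. We shall always recognise sails by the following criterion.

\begin{proposition}\label{prop:sail}
The sails of a linear $3$-graph $\G$ are in bijection with the pairs $(v,T)$ in which $T$ is a block and $v$ is
adjacent, in the underlying graph, to all three vertices of $T$. If $\G$ has $n$ vertices, then each block lies in at
most $4n$ sails.
\end{proposition}

\begin{proof}
A sail gives such a pair, namely its vertex of degree $3$ and the block missing that vertex. Conversely, let $(v,T)$
be such a pair. By linearity, the blocks joining $v$ to the three vertices of $T$ are distinct, and their third
vertices are distinct and lie outside $T$. So together with $T$ they form a sail.

A block $S$ plays the role of $T$ in at most $n$ sails. Any other sail containing $S$ is determined by two vertices
$v,x\in S$ and a block $T$ through $x$, which leaves at most $6\cdot n/2$ choices.
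\end{proof}

\subsection{The bowtie graph}\label{sec:B}

Fix an $\STS(n)$ whose blocks are coloured red and blue. Every vertex lies in $\rho:=(n-1)/2$ blocks. Let $r_v$ and
$b_v$ be the numbers of red and blue blocks through $v$, and put
$$
\sigma:=\sum_v (r_v-b_v)^2\;.
$$
A \emph{bowtie} is an unordered pair $\{S,T\}$ of distinct intersecting blocks of the same colour. The graph $B$ has
the bowties as its vertices, and $\{S,T\}$ is adjacent to $\{S',T\}$ whenever $S,S',T$ intersect pairwise but have no
common vertex. Thus $B$ is the disjoint union of the bowtie graphs, in the sense of~\cite{ST}, of the two colour
classes. We write $|B|$ for its number of vertices.

A bowtie $\{S,T\}$ has four \emph{cross pairs}, each joining a vertex of $S\setminus T$ to a vertex of $T\setminus S$.
Call a cross pair \emph{closing} if it has the colour of $S$ and $T$. The block $Q$ containing a closing pair gives
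the two neighbours $\{Q,S\}$ and $\{Q,T\}$, and every neighbour arises from exactly one closing pair. Hence
\begin{equation}\label{eq:degree}
\text{the degree of a bowtie in $B$ is twice the number of its closing pairs.}
\end{equation}

\begin{definition}
A \emph{flag} is a pair $(v,T)$ consisting of a block $T$ and a vertex $v\notin T$. Its \emph{weight} is the number
of vertices $x\in T$ for which the pair $vx$ has the colour of $T$. We denote by $N_j$ the number of flags of weight
$j$.
\end{definition}

By Proposition~\ref{prop:sail}, applied to each colour class, $N_3$ is the number of monochromatic sails. We now
compute in two ways how far the degrees of $B$ are from the critical value $4$.

\begin{proposition}\label{prop:B}
With the above notation, the following identities hold.
\begin{enumerate}
\item[(1)] $\sum_{b\in B}(d_B(b)-4)=3N_3-N_1$.
\item[(2)] $\sum_{b\in B}(d_B(b)-4)=2\sigma-n(n-1)$.
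\end{enumerate}
\end{proposition}

\begin{proof}
Associate with a bowtie $b=\{S,T\}$ the four flags $(u,T)$, $u\in S\setminus T$, and $(u,S)$, $u\in T\setminus S$. The
weight of the flag at $u$ is one more than the number of closing pairs of $b$ containing $u$. So
by~\eqref{eq:degree} the four weights add up to $d_B(b)+4$, and subtracting $2$ from each of them leaves $d_B(b)-4$.
A flag $(u,T)$ of weight $j$ is associated with exactly $j$ bowties, one for each block through $u$ which meets $T$
and has its colour. Therefore
$$
\sum_{b\in B}(d_B(b)-4)=\sum_{j=0}^3 j(j-2)N_j=3N_3-N_1\;,
$$
which is (1).

For (2) we use Goodman's double counting. There are $P:=n(n-1)(n-3)/6$ triples of vertices which are not blocks.
Suppose that $\tau$ of them have all three pairs of the same colour. Choosing a bowtie and one of its cross pairs is
the same as choosing a monochromatic path of length two whose vertex set is not a block. Each of the $\tau$ triples
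carries three such paths, and each of the other $P-\tau$ triples carries one. The cross pair is closing exactly in the
first case. Hence
$$
4|B|=P+2\tau \qquad\text{and}\qquad \sum_{b\in B}d_B(b)=6\tau\;,
$$
and so $\sum_{b\in B}(d_B(b)-4)=8|B|-3P$. Since $r_v+b_v=\rho$, we have
$$
8|B|=8\sum_v\left(\binom{r_v}{2}+\binom{b_v}{2}\right)=2n\rho^2-4n\rho+2\sigma\;.
$$
Subtracting $3P=2n\rho^2-2n\rho$ gives $2\sigma-2n\rho=2\sigma-n(n-1)$.
\end{proof}

\begin{remark}\label{rem:15}
The term $-n(n-1)$ matters for small $n$. Consider the $\STS(15)$ on the non-zero vectors of $\mathbb F_2^4$ with
blocks $\{x,y,x+y\}$, and let $\omega$ be a non-degenerate alternating form. Colour a block red if $\omega(x,y)=1$ and
blue otherwise. No $v$ has $\omega(v,\cdot)=1$ on all three vertices of a block, and a blue block contains every
non-zero vector orthogonal to it. So there is no monochromatic sail.
\end{remark}

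\subsection{Triangle decompositions}

Both of our constructions first produce a linear $3$-graph, which then has to be completed to a Steiner triple
system. For this we use the constant density case of a theorem of Keevash~\cite[Theorem~2.1]{Ke}.

\begin{theorem}[Keevash]\label{thm:keevash}
For every $0<\gamma\leq 1$ there is $0<\eta=\eta(\gamma)\leq\gamma$ such that the following holds for large $n$. Let
$L$ be an $n$-vertex graph whose degrees are even and whose number of edges is divisible by $3$. If every vertex has
$(\gamma\pm\eta)n$ neighbours and every two vertices have $(\gamma^2\pm\eta)n$ common neighbours, then the edges of
$L$ can be partitioned into triangles.
\end{theorem}

Note that the two divisibility conditions hold automatically when $n$ is admissible and $L$ is the graph of uncovered
pairs of a linear $3$-graph on $n$ vertices.

\section{Finding and avoiding sails}\label{sec:mainproof}

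\subsection{Proofs of the main results}

Each of the three theorems rests on one lemma. The first two lemmas are proved in the next subsection, and the third
in Section~\ref{sec:cover}. We start with the one which says that flags of odd weight are common, unless the
colouring is very unbalanced.

\begin{lemma}\label{lem:odd}
In every $2$-coloured $\STS(n)$ with $n\geq 9$ we have, in the notation of Section~\ref{sec:B},
$$
N_1+N_3\geq \frac{n-9}{18(n-7)}\,(n\rho^2-\sigma)\;.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $n>76$. By Proposition~\ref{prop:B} and Lemma~\ref{lem:odd},
$$
4N_3=(3N_3-N_1)+(N_1+N_3)\geq 2\sigma-n(n-1)+\frac{n-9}{18(n-7)}\,(n\rho^2-\sigma)\;.
$$
The coefficient of $\sigma$ on the right is positive, so we may replace $\sigma$ by $0$. Since
$(n-1)(n-9)\geq (n-4)(n-7)$ for $n\geq 19$, we obtain
$$
4N_3\geq n(n-1)\left(\frac{(n-1)(n-9)}{72(n-7)}-1\right)\geq \frac{n(n-1)(n-76)}{72}\;.
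$$
As $N_3$ is the number of monochromatic sails, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
A $2$-Ramsey configuration is clearly unavoidable. For the converse, by the theorem of Gy\'arf\'as and S\'ark\"ozy
quoted in the introduction and by Theorem~\ref{thm:two}, it is enough to consider an unavoidable configuration $\F$
consisting of a sail and one further block $E$.

Suppose that $E$ contains two vertices of the sail. Being unavoidable, $\F$ appears in the system with blocks
$\{x,y,x+y\}$ on $\mathbb F_2^d\setminus\{0\}$ for large $d$. There the seven vertices of any sail form a Fano plane,
so $\F$ consists of five lines of a Fano plane. The two missing lines meet in a point. The four lines avoiding that
point belong to $\F$, and they have the form $xab$, $xce$, $yac$, $ybe$. This configuration does not appear among the
lines of $\mathbb F_3^d$, where it would give $2x=-(a+b+c+e)=2y$. So $\F$ is not unavoidable, a contradiction.

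Thus $E$ meets the sail in at most one vertex. Take a $2$-coloured $\STS(n)$ with $n$ large. By
Theorem~\ref{thm:two} some colour, say red, has $\Omega(n^3)$ sails, and hence $\Omega(n^2)$ blocks by
Proposition~\ref{prop:sail}. At most $6n$ red blocks contain a vertex of red degree at most $6$, and these blocks lie
in $O(n^2)$ sails. So there is a red sail all of whose vertices have red degree at least $7$. Each of its vertices
lies in a red block avoiding the other six. Also, only $O(n)$ blocks meet this sail, so some red block is disjoint
from it. In either case we can extend the sail to a red copy of $\F$.
\end{proof}

The second lemma says that four sail-free colour classes can cover almost all pairs.

\begin{lemma}\label{lem:four}
For every $\delta>0$ and all large $n$ there is a $4$-coloured linear $3$-graph on $n$ vertices which has no
monochromatic sail, and in which every vertex lies in at most $\delta n$ uncovered pairs.
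\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Assume that $\eps<1$. Put $\gamma=\eps/4$, let $\eta=\eta(\gamma)$ be as in Theorem~\ref{thm:keevash}, and let $\G$ be
given by Lemma~\ref{lem:four} with $\delta=\eta/4$. Delete each block of $\G$ independently with probability $\gamma$,
and let $L$ be the graph of pairs which are now uncovered.

The expected degree of a vertex in $L$ is $\gamma n\pm(\delta n+1)$. Given two vertices $x,y$, for all but at most
$2\delta n+3$ vertices $v$ the pairs $xv$ and $yv$ lie in two different blocks of $\G$. So the expected number of
common neighbours of $x$ and $y$ in $L$ is $\gamma^2n\pm(2\delta n+3)$. Each of these random variables depends on at
most $n$ blocks, and each block affects it by at most $2$. By the Azuma--Hoeffding inequality and a union bound, with
probability $1-o(1)$ all of them are within $\delta n$ of their expectations. In that case $L$ has a triangle
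decomposition by Theorem~\ref{thm:keevash}.

Add these triangles as new blocks and colour them arbitrarily. We get a $4$-coloured $\STS(n)$ with at most
$(\gamma+\eta)n^2/6\leq\gamma n^2$ new blocks. Every monochromatic sail uses a new block, so by
Proposition~\ref{prop:sail} there are at most $4\gamma n^3=\eps n^3$ of them.
\end{proof}

For Theorem~\ref{thm:many} we shall form blocks by joining all edges of a matching to one outside vertex. The
following condition on the matchings is what prevents sails.

\begin{definition}\label{def:good}
A matching $M$ in a graph $G$ is \emph{good in $G$} if no vertex of $V(M)$ is adjacent in $G$ to both ends of an
edge of $M$. A \emph{$(t,k)$-cover} of a graph is a partition of its edges into at most $t$ graphs, together with a
partition of each of these graphs into matchings which are good in it, using at most $k$ matchings in total.
\end{definition}

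\begin{lemma}\label{lem:cover}
For all large $m$ the complete graph $K_m$ has a $(t,2^{18}m)$-cover with $t=O(\log\log\log m)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\eta=\eta(1)$ be as in Theorem~\ref{thm:keevash}. Put $h=2^{19}$, and fix an integer $s\geq 4(2h+1)/\eta$, so
that in particular $s>2h$. Let $m=\lceil n/s\rceil$, and split the $n$ vertices into sets $V_i$, $i\in\Z_s$, each of
size $m$ or $m-1$.

For each $i$ take a cover of the complete graph on $V_i$ as in Lemma~\ref{lem:cover}, with graphs
$G_{i,1},\dots,G_{i,t}$. Since $h(m-1)\geq 2^{18}m$, we can assign to the matchings $M$ of this cover distinct
vertices $z_M\in V_{i+1}\cup\dots\cup V_{i+h}$. For each matching $M$ of $G_{i,a}$ and each edge $xy\in M$, form the
block $\{x,y,z_M\}$ and give it the colour $(i,a)$.

These blocks cover each pair inside a set $V_i$ exactly once. Now consider a pair $xz$ with $x\in V_i$, $z\in V_{i+j}$
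and $1\leq j\leq h$. Since $s>2h$, the vertex $x$ is not assigned to any matching on $V_{i+j}$. So $xz$ can only be
covered through the unique matching $M$ on $V_i$ with $z_M=z$, and hence it is covered at most once. No other pairs
are covered, so our $3$-graph is linear.

Suppose that a vertex $v$ is adjacent in colour $(i,a)$ to all vertices of a block $\{x,y,z_M\}$ of that colour. The
neighbourhood of $z_M$ in this colour is $V(M)$, so $v\in V(M)$. Then $vx$ and $vy$ are edges of $G_{i,a}$, which is
impossible as $M$ is good. By Proposition~\ref{prop:sail}, there is no sail of colour $(i,a)$.

Let $L$ be the graph of uncovered pairs. A vertex of $V_i$ is adjacent in $L$ to every vertex outside
$V_{i-h}\cup\dots\cup V_{i+h}$, and this union has size at most $(2h+1)m\leq\eta n/2$. Hence $L$ has a triangle
decomposition by Theorem~\ref{thm:keevash}, and the triangles complete our $3$-graph to an $\STS(n)$. Each new block
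meets three different sets $V_i$, and we colour it by the set of these three indices. The new colour classes are
$3$-partite, so they contain no sails. In total we have used at most $st+\binom{s}{3}=O(\log\log\log n)$ colours.
\end{proof}

\subsection{Proofs of the first two lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Let $D$ be the number of pairs $(T,T')$ in which $T$ is a red block, $T'$ is a blue block and $T\cap T'=\emptyset$.
Fix such a pair, and suppose that $e$ of the nine pairs joining $T$ to $T'$ are red. The weights of the three flags
$(v,T)$ with $v\in T'$ add up to $e$, and the weights of the three flags $(v,T')$ with $v\in T$ add up to $9-e$. The
total is odd, so one of these six flags has odd weight.

Given a flag $(v,S)$, exactly $\rho-3=(n-7)/2$ blocks through $v$ are disjoint from $S$. So each flag arises in this
way from at most $(n-7)/2$ pairs $(T,T')$, and
\begin{equation}\label{eq:oddD}
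N_1+N_3\geq \frac{2D}{n-7}\;.
\end{equation}

It remains to estimate $D$. The numbers of red and blue blocks have sum $n\rho/3$ and difference
$\frac13\sum_v(r_v-b_v)$. By the Cauchy--Schwarz inequality the square of this difference is at most $n\sigma/9$, so
the product of the two numbers is at least $n(n\rho^2-\sigma)/36$. The number of intersecting red--blue pairs of
blocks is $\sum_v r_vb_v=(n\rho^2-\sigma)/4$. Therefore
$$
D\geq \frac{n-9}{36}\,(n\rho^2-\sigma)\;,
$$
and the lemma follows from~\eqref{eq:oddD}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
We first construct an example on $q2^{q-1}$ vertices, where $q$ is a large integer. The $o(1)$ terms below refer to
$q\to\infty$. Let
$$
U=\{(i,x): i\in[q],\ x\in\{0,1\}^{[q]\setminus\{i\}}\}\;.
$$
For $i<j$, give the pair $\{(i,x),(j,y)\}$ the colour $(x_j,y_i)\in\{0,1\}^2$. This defines four edge-disjoint graphs
on $U$.

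Let $\Gamma$ be the graph whose vertices are the pairs $(i,A)$ with $i\in[q]$ and $A\subseteq[q]\setminus\{i\}$, and
in which $(i,A)$ is adjacent to $(j,A')$ when $j\in A$ and $i\in A'$. Each of our four graphs is isomorphic to
$\Gamma$. Indeed, for the colour $(a,b)$ an isomorphism is
$$
(i,x)\mapsto \bigl(i,\ \{h>i: x_h=a\}\cup\{h<i: x_h=b\}\bigr)\;.
$$

Consider an unordered triple of distinct sets $A_1,A_2,A_3\subseteq[q]$ with $A_3=A_1\triangle A_2$. This means that
each element of $[q]$ lies in none or in exactly two of them. The vertex sets
$$
X_1=(A_2\cap A_3)\times\{A_1\},\qquad X_2=(A_1\cap A_3)\times\{A_2\},\qquad X_3=(A_1\cap A_2)\times\{A_3\}
$$
span a complete tripartite subgraph of $\Gamma$. Using a Latin square, select $\min_\ell|X_\ell|^2$ edge-disjoint
triangles in it. Any two of $A_1,A_2,A_3$ determine the third, so the triangles selected for different triples are
edge-disjoint as well. The vertices of a selected triangle have no common neighbour $(h,A)$ in $\Gamma$, since $h$
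would have to lie in $A_1\cap A_2\cap A_3=\emptyset$. By Proposition~\ref{prop:sail}, the selected triangles form a
sail-free linear $3$-graph.

If $A_1$ and $A_2$ are independent uniformly random subsets of $[q]$, then each $|X_\ell|$ has the binomial
distribution with parameters $q$ and $1/4$. So there are $(1-o(1))4^q/6$ triples for which all three sets $X_\ell$
have size $(1/4+o(1))q$, and the number of selected triangles is at least
$$
(1-o(1))\,\frac{4^q}{6}\cdot\frac{q^2}{16}=(1-o(1))\,\frac{|U|^2}{24}\;.
$$
Making this selection in each of the four graphs gives a $4$-coloured linear $3$-graph on $U$ which has no
monochromatic sail and leaves only $o(|U|^2)$ pairs uncovered.

Deleting a vertex, along with its blocks, creates at most one uncovered pair at any other vertex. So after deleting
the $o(|U|)$ vertices with the most uncovered pairs, we are left with a set $U'$ in which every vertex lies in
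$o(|U'|)$ uncovered pairs. Fix $q$ so large that this number is at most $\delta|U'|/2-1$.

Finally, let $n$ be large and put $p=\lceil n/|U'|\rceil$. Replace each vertex of $U'$ by $p$ copies, and each block
by $p^2$ blocks of the same colour forming a Latin square on the copies of its vertices. The result is linear. It has
no monochromatic sail, because a pair $(v,T)$ as in Proposition~\ref{prop:sail} would project to such a pair of the
same colour on $U'$. Every vertex lies in at most $\delta p|U'|/2$ uncovered pairs. Deleting fewer than $|U'|$
vertices now gives the required $3$-graph on $n$ vertices.
\end{proof}

\section{Covering by good matchings}\label{sec:cover}

In this section we prove Lemma~\ref{lem:cover}. Let us first describe the plan. Suppose that the edges still to be
covered form disjoint cliques of size $m/q$. We shall see that one further graph, with $O(m/\sqrt q)$ matchings, is
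enough to replace $q$ by $q^{3/2}$. Starting from a constant $q$ this would need about $\log\log m$ graphs. To do
better, we need a first step which reaches a very large $q$ with a bounded number of graphs.

The proof of Lemma~\ref{lem:four} suggests such a step. There a vertex has a name $i\in[q]$ and carries one bit for
every other name, and the colour of a pair is read off from these bits. The drawback is that $q$ is only logarithmic
in the number of vertices. So, as in~\cite{FLNRRS}, we take the names to be nearly orthogonal vectors in $\{-1,1\}^d$.
A vertex carries a single vector $p$, and its entry for the name $c$ is the inner product of $p$ and $c$. Adding a
small multiple of $c$ to $p$ changes this entry and hardly affects the other ones. This allows exponentially many
names in $d$.

\begin{lemma}\label{lem:first}
For every positive integer $d$, the complete multipartite graph with $q=\lfloor e^{d/10^4}\rfloor$ parts of size
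$(16d)^d$ has a $(2^8,\,2^{16}q(16d)^d)$-cover.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, two independent uniformly random vectors $c,c'\in\{-1,1\}^d$ satisfy
$|\langle c,c'\rangle|>d/48$ with probability at most $2e^{-d/4608}$. Since $q^2e^{-d/4608}<1$, there is a set
$\C\subseteq\{-1,1\}^d$ of size $q$ such that $|\langle c,c'\rangle|\leq d/48$ for all distinct $c,c'\in\C$. Fix a
linear order on $\C$, and a proper edge-colouring $\varphi$ of the complete graph on $\C$ with at most $q$ colours.

Let $W=\Z_{16d}^d$. For $p\in W$ and $c\in\C$ put
$$
[p,c]:=\langle p,c\rangle/d\in\R/16\Z\;.
$$
This is well defined and additive in $p$. Write $\|\cdot\|$ for the distance to $0$ in $\R/16\Z$. For every integer
$\mu$ with $|\mu|\leq 8$ and all distinct $c,c'\in\C$ we have
\begin{equation}\label{eq:spike}
[\mu c,c]=\mu\qquad\text{and}\qquad \|[\mu c,c']\|\leq 1/6\;.
\end{equation}
Our vertex set is $\C\times W$, and the parts are the sets $\{c\}\times W$.

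\medskip\noindent\textbf{The graphs.}
Take two vertices $x=(c,p)$ and $y=(c',p')$ with $c<c'$. We put the edge $xy$ in the graph $G_{\alpha,\beta}$, where
$\alpha,\beta\in\Z_{16}$ are given by
$$
[p,c']\in[\alpha,\alpha+1)\qquad\text{and}\qquad [p',c]\in[\beta,\beta+1)\;.
$$
This defines $2^8$ graphs. From now on we fix one of them, $G=G_{\alpha,\beta}$. Choose $\theta\in\Z_{16}$ at distance
at least $3$ from each of $2\alpha+1$, $\alpha+\beta+1$ and $2\beta+1$. This is possible because each of the three
residues excludes only five values.

Suppose that $v=(c'',p'')$ is adjacent in $G$ to both $x=(c,p)$ and $y=(c',p')$. Then $c''\notin\{c,c'\}$, and both
$[p,c'']$ and $[p',c'']$ lie in $[\alpha,\alpha+1)\cup[\beta,\beta+1)$. Their sum is within distance $1$ of one of the
three residues above, and so
\begin{equation}\label{eq:far}
\|[p+p',c'']-\theta\|\geq 2\;.
\end{equation}

\medskip\noindent\textbf{The matchings.}
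Let $xy$ be an edge of $G$, with $x=(c,p)$, $y=(c',p')$ and $c<c'$. Choose $\mu,\mu'\in\{-7,\dots,8\}$ such that
$$
\|[p+p',c]+\mu-\theta\|\leq 1/2\qquad\text{and}\qquad \|[p+p',c']+\mu'-\theta\|\leq 1/2\;,
$$
and let
\begin{equation}\label{eq:w}
w:=p+p'+\mu c+\mu'c'\in W\;.
\end{equation}
By~\eqref{eq:spike},
\begin{equation}\label{eq:near}
\|[w,c]-\theta\|\leq 2/3\qquad\text{and}\qquad \|[w,c']-\theta\|\leq 2/3\;.
\end{equation}
Give $xy$ the label $(\varphi(cc'),\mu,\mu',w)$. An edge is determined by its label and either one of its ends.
Indeed, $\varphi(cc')$ determines the first coordinate of the other end, and then~\eqref{eq:w} determines its second
coordinate. So the edges of $G$ with a given label form a matching. There are at most $2^8q|W|$ labels, and hence at
most $2^{16}q|W|$ matchings over all the graphs.

It remains to check that the matching $M$ with a given label is good in $G$. Let $w$ be the last entry of the label.
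Suppose that $v=(c'',p'')\in V(M)$ is adjacent in $G$ to both ends of an edge $xy\in M$, written as above.
Applying~\eqref{eq:near} to the edge of $M$ containing $v$ gives $\|[w,c'']-\theta\|\leq 2/3$. As
$c''\notin\{c,c'\}$, it follows from~\eqref{eq:spike} and~\eqref{eq:w} that $\|[w,c'']-[p+p',c'']\|\leq 1/3$. Hence
$\|[p+p',c'']-\theta\|\leq 1$, contradicting~\eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We cover the edges of $K_m$ in two stages.

\medskip\noindent\textbf{Stage 1.}
Let $d=\lfloor \log m/(2\log\log m)\rfloor$ and $q=\lfloor e^{d/10^4}\rfloor$. For large $m$ the graph in
Lemma~\ref{lem:first} has $m_0:=q(16d)^d\leq(32d)^d\leq m$ vertices. Replace each vertex by
$k=\lceil m/m_0\rceil$ copies, and each edge by a complete bipartite graph. Every matching of the cover then turns
into a union of $k$ matchings. These are still good, because a vertex violating Definition~\ref{def:good} would
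project to such a vertex in the original cover. Deleting vertices also keeps matchings good. Since $m\leq km_0\leq 2m$,
we obtain a $(2^8,2^{17}m)$-cover of all edges of $K_m$, except for those inside $q$ disjoint cliques of size at most
$2m/q$.

\medskip\noindent\textbf{Stage 2.}
Let $a=\lceil\log_2 m\rceil$. Say that we are at \emph{level $\ell$} if the edges still to be covered form disjoint
cliques of size at most $2^{a-\ell}$. After Stage~1 we are at level
$$
\ell_0:=\lfloor\log_2 q\rfloor-1=\Omega(\log m/\log\log m)\;,
$$
and at level $a$ no edges remain.

Suppose that we are at level $\ell$, where $1\leq\ell<a$, and put $j=\min\{\lceil\ell/2\rceil,\,a-\ell\}$. Split each
clique into $2^j$ numbered, possibly empty, parts of size at most $2^{a-\ell-j}$. Let $G$ consist of the edges which
join different parts of the same clique. For any two part numbers, the edges of $G$ between the parts with these
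numbers form vertex-disjoint complete bipartite graphs, so they split into $2^{a-\ell-j}$ matchings. For each such
matching $M$ the graph $G[V(M)]$ is bipartite, and therefore $M$ is good in $G$. Thus one graph and at most
$$
\binom{2^j}{2}2^{a-\ell-j}\leq 2^{a-\ell+j-1}\leq 2^{a-\ell/2}
$$
matchings take us from level $\ell$ to level $\ell+j$.

Every step, except possibly the last, multiplies the level by at least $3/2$. So we reach level $a$ after
$O(\log(a/\ell_0))=O(\log\log\log m)$ steps. The levels at which the steps start are distinct positive integers, so
Stage~2 uses at most $2^a\sum_{\ell\geq 1}2^{-\ell/2}<5m$ matchings. Together the two stages use
$O(\log\log\log m)$ graphs and at most $2^{17}m+5m\leq 2^{18}m$ matchings.
\end{proof}

\end{document}
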